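\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\GL}{GL}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\thesubsection}{\arabic{section}.\alph{subsection}}

\begin{document}
\title{Horn's problem, comparator circuits, and the parallel complexity of the Littlewood--Richardson cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Positivity of Littlewood--Richardson coefficients, or equivalently Horn's problem on the spectrum of a sum of Hermitian matrices, can be decided in polynomial time. We ask whether it can be decided efficiently in parallel. We show that the problem is hard for the comparator circuit class $\CC$, even when one matrix is a multiple of a projection. So it is not in $\NC$ unless $\CC\subseteq\NC$. The proof encodes a computation in a single Horn inequality. In the other direction, we give a randomized $\NC$ algorithm for spectra whose relative gaps are at least inverse polynomial, however close they are to a facet of the cone.
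\end{abstract}

\section{Introduction}

This paper concerns the complexity of deciding whether $c^\nu_{\lambda\mu}>0$, where the partitions are given as lists of integers in binary. By the theorems of Klyachko \cite{Kl} and Knutson--Tao \cite{KT}, this is the same as \emph{Horn's problem}: are there Hermitian matrices $A$, $B$ and $A+B$ with spectra $\lambda$, $\mu$ and $\nu$? Polynomial time algorithms are given in \cite{DM,MNS,BI}. They are sequential, and they leave open whether the problem lies in $\NC$, that is, whether polynomially many processors can solve it in polylogarithmic time. We answer this negatively under a standard complexity conjecture.

A \emph{comparator circuit} acts on a row of wires, each carrying a bit. Each gate picks two wires and replaces their bits $(x,y)$ by $(x\wedge y,x\vee y)$. The class $\CC$ of Mayr and Subramanian \cite{MS} consists of the problems that reduce in logarithmic space to finding the final bit on a given wire. It is conjectured not to be contained in $\NC$; see \cite{CFL}.

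\begin{theorem}\label{thm:hard}
From a comparator circuit, its input, and a choice of wire, one can compute in logarithmic space partitions $\lambda,\mu,\nu$ such that $c^\nu_{\lambda\mu}>0$ if and only if the final bit on that wire is $1$. The partition $\mu$ is a rectangle.
\end{theorem}

The difficulty is confined to a neighborhood of the walls of the Weyl chamber.

\begin{theorem}\label{thm:easy}
Let $\lambda,\mu,\nu$ be strictly decreasing sequences of $n\geq2$ nonnegative integers. Let $\kappa$ be their largest entry divided by the smallest difference between consecutive entries. Positivity of $c^\nu_{\lambda\mu}$ can be decided, with bounded two-sided error, by uniform randomized circuits whose size is polynomial and whose depth is polylogarithmic in $\kappa$ and the input length.
\end{theorem}

Two corollaries follow directly from Theorem~\ref{thm:hard}.

\begin{cor}
Unless $\CC\subseteq\NC$, Horn's problem is not in $\NC$, even when $B$ is a multiple of an orthogonal projection. An $\NC$ algorithm for it would give one for stable marriage and for the lexicographically first maximal matching.
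\end{cor}

\begin{cor}
Positivity of tensor product multiplicities is $\CC$-hard for each of the families $\mathrm{Sp}_{2n}$, $\mathrm{SO}_{2n+1}$ and $\mathrm{SO}_{2n}$, with $n$ part of the input.
\end{cor}

For the first, the two problems named are $\CC$-complete \cite{MS,CFL}. For the second, when $|\lambda|+|\mu|=|\nu|$ the multiplicity agrees with the one for the Levi subgroup $\GL_n$.

\begin{remark}
We do not prove that Horn's problem is $\mathsf{P}$-complete. Remark~\ref{rem:energy} describes the obstacle that our construction meets.
\end{remark}

\begin{remark}
We know of no earlier hardness result for the positivity problem. Narayanan \cite{N} proved that computing $c^\nu_{\lambda\mu}$ is $\#\mathsf{P}$-complete. His instances are Kostka numbers, whose positivity is a dominance test and lies in $\NC$. B\"urgisser and Ikenmeyer \cite{BI} solve the positivity problem by flow methods, but they do not encode general networks in it.

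Several ideas below have precedents. Rapidly decreasing weights were used by Goldschlager, Shaw and Staples \cite{GSS} to make a maximum flow evaluate a circuit, and Lengauer and Wagner \cite{LW} adapted this to the threshold question. Our description of the cone is a special case of a theorem of Derksen and Weyman \cite{DW}. The schedule in Proposition~\ref{prop:gate} is that of a counterflow heat exchanger. Lemma~\ref{lem:chain} is a quantitative version of the fact that regular faces of the cone come from flags of subspaces \cite{R}. The determinantal test used in Theorem~\ref{thm:easy} is due to Belkale and Purbhoo \cite{B,P}, and was used for randomized algorithms by Pak and Robichaux \cite{PR}.
\end{remark}

\section{Hardness of Horn's problem}

This section proves Theorem~\ref{thm:hard}. The argument has three parts.
\begin{enumerate}
\item We index the inequalities of the cone by certain sets of cells.
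\item We show that, for rapidly decreasing weights, a simple register machine selects the strongest inequality.
\item We simulate comparator gates on that machine.
\end{enumerate}

\subsection{Overview of Horn inequalities for products of Schur functions}

Let $C=C^+\sqcup C^-$ be a finite set of positive and negative \emph{registers}. Each register $c$ has \emph{cells} $(c,1),\dots,(c,d_c)$, which share its sign, and integer weights $w_{c,1}\geq\dots\geq w_{c,d_c}\geq0$. Write $w_c$ for this partition and $w(S)$ for the total weight of a set $S$ of cells. Using the Hall inner product, put
\[
m(w)=\Big\langle \prod_{c\in C^+}s_{w_c},\ \prod_{c\in C^-}s_{w_c}\Big\rangle .
\]

Let $E_c=\C^{d_c}$, with standard flag $E_{c,j}$, and let $E^\pm=\bigoplus_{c\in C^\pm}E_c$. The \emph{position} of a family of subspaces $U_c\subseteq E_c$ is the set of cells $(c,j)$ with $U_c\cap E_{c,j}\neq U_c\cap E_{c,j-1}$. Call $S$ \emph{admissible} if, for a general bilinear form $\Omega$ on $E^+\times E^-$, there is a family in position $S$ with $\Omega(U_a,U_b)=0$ for all $a\in C^+$ and $b\in C^-$. The forms for which a given $S$ occurs make up a constructible set. So for $\Omega$ in a dense open set, the positions that occur are exactly the admissible ones.

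We use \cite[Theorem 3]{DW}. It states that a quiver without oriented cycles has a nonzero semi-invariant of weight $\sigma$ in dimension vector $\beta$ if and only if $\sigma(\beta)=0$ and $\sigma(\beta')\leq0$ for the dimension vector $\beta'$ of every subrepresentation of a general representation.

\begin{prop}\label{prop:cone}
Suppose the positive cells and the negative cells each have total weight $W$. Then $m(w)>0$ if and only if $w(S)\leq W$ for every admissible $S$.
\end{prop}

\begin{proof}
Form the quiver with an arm $E_{a,1}\to\dots\to E_a$ for each $a\in C^+$, an arm $E_b^*\to\dots\to E_{b,1}^*$ for each $b\in C^-$, and an arrow $E_a\to E_b^*$ for each pair $a,b$. The vertex $(c,j)$ has dimension $j$. Give it the weight $\sigma_{c,j}=\pm(w_{c,j}-w_{c,j+1})$, with the sign of $c$ and with $w_{c,d_c+1}=0$. Then $\sigma(\beta)=W-W=0$.

By the Borel--Weil theorem on each arm, the space of semi-invariants of weight $\sigma$ has dimension equal to the multiplicity of $\bigotimes_c S_{w_c}E_c$ in
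\[
\operatorname{Sym}(E^+\otimes E^-)=\bigoplus_\pi S_\pi E^+\otimes S_\pi E^- .
\]
This multiplicity is $m(w)$.

In a general representation the arms may be taken to be the standard inclusions and restrictions, and the central arrows form a general $\Omega$. A subrepresentation gives subspaces $U_a\subseteq E_a$ and $U_b^\perp\subseteq E_b^*$ with $\Omega(U_a,U_b)=0$. With these fixed, $\sigma$ is largest when the arms carry the spaces $U_a\cap E_{a,j}$ and the images of $U_b^\perp$. The latter have dimension $j-\dim(U_b\cap E_{b,j})$. Summation by parts shows that this largest value is $w(S)-W$, where $S$ is the position of $(U_c)$.
\end{proof}

For $(c,j)\in S$, let $\phi_S(c,j)$ be the number of $i<j$ with $(c,i)\notin S$. Let $\phi(S)$ be the sum of these numbers, and let $S^\pm$ be the positive and negative parts of $S$.

\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item[(1)] A subset of an admissible set is admissible.
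\item[(2)] If $S$ is admissible, then $\phi(S)\geq|S^+||S^-|$.
\item[(3)] Suppose $S$ is ordered, with the cells of each register in increasing order, so that $\phi_S$ of each cell equals the number of earlier cells of the opposite sign. Then $S$ is admissible and $\phi(S)=|S^+||S^-|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose bases of the $U_c$ with one vector in $E_{c,j}\setminus E_{c,j-1}$ for each $(c,j)\in S$, and discard some of the vectors.

For (2), the families in position $S$ form a product of Schubert cells of dimension $\phi(S)$. Each family imposes $|S^+||S^-|$ independent linear conditions on $\Omega$, and the resulting incidence variety dominates the space of forms.

In (3) the equality holds because each pair of opposite cells is counted once. Fix a general $\Omega$ and choose vectors in the given order. Suppose $(c,j)$ is the $i$th cell of $S$ in its register. The vectors of $E_{c,j}$ orthogonal to all earlier vectors of the opposite sign form a space of dimension at least $j-\phi_S(c,j)=i$. Choose one outside the span of the $i-1$ earlier vectors for $c$. The final spans have an admissible position $S'$, whose $i$th cell in each register is no later than that of $S$. By (2), $\phi(S')\geq|S^+||S^-|=\phi(S)$, so $S'=S$.
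\end{proof}

\subsection{Programs that select a Horn inequality}

Give each register a \emph{height} $h_c$, initially $0$, and put
\[
p=\sum_{c\in C^+}h_c,\qquad q=\sum_{c\in C^-}h_c .
\]
An \emph{instruction} is a pair $(c,\theta)$ with $\theta\in\mathbb Z$. It performs
\[
h_c\leftarrow\max(h_c,\theta-q)\quad(c\in C^+),\qquad
h_c\leftarrow\max(h_c,\theta-p)\quad(c\in C^-).
\]
A \emph{block} is a set of instructions for distinct registers of one sign. Their order is immaterial. A \emph{program} is a sequence of blocks, with a positive integer \emph{price} attached to each instruction. Its \emph{score} is the sum, over all instructions, of the price times the increase in height.

A program determines cells and weights. Given an instruction $(c,\theta)$, let $\theta_0$ be the maximum of $0$ and the constants in earlier instructions for $c$. The instruction \emph{owns} the cells $(c,j)$ with $\theta_0<j\leq\theta$, and their weight is its price. Consider the condition
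\begin{equation}\label{eq:dom}
\text{every price exceeds the total weight of the cells owned by later blocks.}
\end{equation}
It implies that each $w_c$ is a partition.

\begin{prop}\label{prop:score}
Under \eqref{eq:dom}, the maximum of $w(S)$ over admissible sets $S$ is the score.
\end{prop}

\begin{proof}
Just before an instruction $(c,\theta)$, let $h$ be the height of $c$ and let $o$ be the total height of the opposite sign. Heights never decrease, so $h+o\geq\theta_0$. Select the cells $(c,j)$ with $h+o<j\leq\theta$. The instruction owns them, and their number is the increase in height. Thus the set $G$ of all selected cells has $w(G)$ equal to the score.

The selected cell $(c,h+o+i)$ is preceded by $h+i-1$ selected cells of $c$, so it has $\phi_G=o$. By Lemma~\ref{lem:adm}(3), $G$ is admissible.

Let $S\neq G$ be admissible, and consider the first block in whose cells they differ. Let $G_0$ be their common part in earlier blocks, so that $\phi(G_0)=|G_0^+||G_0^-|$. An unselected cell $(c,j)$ of this block has $j\leq h+o$. Adjoining it to $G_0$ increases $\phi$ by $j-1-h<o$ and increases $|G_0^+||G_0^-|$ by $o$. By Lemma~\ref{lem:adm}(1) and (2), this cell is not in $S$. So within the block $S$ is a proper subset of $G$, and \eqref{eq:dom} gives $w(S)<w(G)$.
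\end{proof}

\begin{example}
Take a positive register $a$ and negative registers $b,b'$. The instructions $(a,1)$, $(b,2)$, $(b',2)$, $(a,4)$ select the cells $(a,1)$, $(b,2)$, $(b',2)$, $(a,4)$. Apply Proposition~\ref{prop:cone} to this admissible set with $w_a=\nu$, $w_b=\lambda$ and $w_{b'}=\mu$. The result is the Horn inequality $\nu_1+\nu_4\leq\lambda_1+\mu_1$ for two-row shapes $\lambda,\mu$.
\end{example}

Let $T$ be the sum of $|\theta|+1$ over all instructions. Call a program \emph{steep} if every price is more than $T$ times every price in a later block.

\begin{prop}\label{prop:LR}
Suppose we are given a nonempty steep program, with constants in unary and prices in binary, and an integer $W_0\geq0$. In logarithmic space one can compute $\lambda,\mu,\nu$, with $\mu$ a rectangle, such that $c^\nu_{\lambda\mu}>0$ if and only if the score is at most $W_0$.
\end{prop}

\begin{proof}
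Add $1$ to every constant. There are now at most $T$ cells. Let $Z$ be the maximum of $4T$, $W_0$ and their total weight. Introduce a positive register $a$ and a negative register $b$, and begin the program with two new blocks: $(a,1)$ at price $6Z$, then $(b,2)$ at price $2Z$. These add $1$ to both $p$ and $q$, so every old instruction acts as before. Condition \eqref{eq:dom} holds, and the score has increased by $8Z$.

Put $W=8Z+W_0\leq9Z$. The cells of each sign weigh at most $7Z$. For each sign, add $40T$ \emph{padding} registers with one cell each, bringing the total weight of that sign to $W$. Take their weights as equal as possible, so each is at most $9Z/(40T)+1$.

We claim that an admissible $S$ containing a padding cell has $w(S)\leq W$. This is clear if all its cells have one sign, so suppose both signs occur. Apply Lemma~\ref{lem:adm} to the padding cells of one sign in $S$, together with one cell of the other sign. This set has $\phi\leq T$, so $S$ has at most $T$ padding cells of each sign. Together they weigh at most $9Z/20+2T\leq Z$. The same lemma shows that neither $\{(a,1),(b,1)\}$ nor the union of $\{(a,1),(b,2)\}$ with a padding cell is admissible. Hence $a$ and $b$ contribute at most $6Z$, and $w(S)\leq6Z+Z+Z\leq W$.

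Admissibility of sets without padding cells is unaffected by the padding. By Propositions~\ref{prop:cone} and~\ref{prop:score}, $m(w)>0$ if and only if the original score is at most $W_0$.

Finally, let $r$ be the number of cells. For $c\in C^-$, replace $w_c$ by its complement in the rectangle with $r$ rows and $W$ columns. On $\GL_r$-modules this is dualizing and twisting by $\det^W$. So $m(w)$ is the coefficient of $s_\mu$ in the product of all the resulting Schur functions, where $\mu$ has $r$ rows of length $|C^-|W$. Placing the diagrams corner to corner writes this product as $s_{\nu/\lambda}$, and $m(w)=c^\nu_{\lambda\mu}$. The construction needs only iterated addition, comparison, and division by a number given in unary, which can be done in logarithmic space.
\end{proof}

\subsection{Comparator gates as programs}

Fix a circuit with $g\geq1$ gates, and put
\[
D=10g,\qquad K=(g+1)(D+1).
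\]
Only the first block of our program will depend on the input $\omega$ of the circuit. We regard all heights as functions of $\omega$, and \emph{constant} means independent of $\omega$. The machine is \emph{balanced} if $p$ and the score so far are constant.

If there are $\tau$ blocks, the \emph{base price} of block $t$ is $u_t=\Lambda^{\tau-t}$, where $\Lambda$ is the least power of two exceeding $2T+K$. Every price in block $t$ will lie between $u_t$ and $2u_t$, so the program will be steep. Prices do not affect heights, so they can be assigned after the instructions are written.

Let $x,y$ be the bits entering a gate, and write $\bar x=1-x$. Let $F$ and $Q$ be integer functions on $\{0,1\}^2$. We list their values in the order $00,01,10,11$. A positive register $c$ \emph{holds} $F$ if $h_c=\alpha+F(x,y)$ for a constant $\alpha$. The \emph{level} is $Q$ if $q=\gamma-Q(x,y)$ for a constant $\gamma$. Both notions ignore additive constants in $F$ and $Q$.

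Suppose $F-Q$ attains its minimum on $R\subseteq\{0,1\}^2$ and exceeds this minimum by at least $k$ elsewhere. Then the instruction for $c$ with
\begin{equation}\label{eq:nudge}
\theta=\alpha+\gamma+\min(F-Q)+k
\end{equation}
increases $h_c$ by $k\,1_R(x,y)$. We call it a \emph{nudge by $k$} and say that it \emph{emits} $k\,1_R$. When $k$ is not mentioned it is $1$. A \emph{plain block} consists of nudges at the base price whose total emission is constant. It preserves the level and keeps the machine balanced.

\begin{lemma}\label{lem:level}
Let the machine be balanced at level $Q$. Let $e$ be a $\{0,1\}$-valued function of $(x,y)$, and let $1\leq k\leq K$. Suppose unused registers can emit $e$ twice and $1-e$ once at level $Q$, and others can emit $1-e$ at level $Q+ke$. Then three blocks bring the machine to a balanced state at level $Q+ke$, without changing any other positive register.
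\end{lemma}

\begin{proof}
In block $t$, emit $e$ twice at price $u_t$, and emit $1-e$ at price $2u_t-ku_{t+1}-u_{t+2}$. This price lies between $u_t$ and $2u_t$ because $\Lambda>K$. Now $p=P+e$ for a constant $P$.

In block $t+1$, apply $(c,P+1)$ to $k$ new negative registers $c$, at the base price. Each gains $1-e$, so the level becomes $Q+ke$. In block $t+2$, emit $1-e$ at the base price. Then $p$ is constant again. The score has increased by $2u_t$, whether $e$ is $0$ or $1$.
\end{proof}

A \emph{batch} is a set of $DK$ positive registers. A bit $z$ is \emph{stored with size $(N,L)$} if $N$ batches hold $Lz$ and $N$ other batches hold $L\bar z$. Different wires use disjoint registers. At level $0$ either parameter can be decreased. To decrease $N$, ignore some batches. To decrease $L$ by $k\leq L$, nudge all these registers by $k$. The two halves emit $k\bar z$ and $kz$ per register, so this is a plain block.

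\begin{prop}\label{prop:gate}
Suppose $9K<N\leq DK$ and $2D+2\leq L\leq K$. Let the machine be balanced at level $0$, with $x$ and $y$ stored with size $(N,L)$. Then polynomially many instructions leave it balanced at level $0$, with $x\wedge y$ and $x\vee y$ stored with size $(N-9K,\,L-D-1)$. Registers storing other wires are unchanged.
\end{prop}

\begin{proof}
There are four kinds of registers, holding $Lx$, $L\bar x$, $Ly$ and $L\bar y$. Set aside $6K$ batches of each kind as \emph{spares}, each to be used at most once. In the remaining batches decrease $L$ to $M=L-D$, and note that $M-1\geq D$. Put $N'=N-8K$.

We first produce $N'$ batches holding $(M-1)(x\wedge y)$ and $N'$ batches holding $M(x\vee y)$, from those holding $Mx$ and $My$. Define
\[
Q_\ell=(0,0,\ell,M)\quad(1\leq\ell\leq M),\qquad
Y_j=(0,M,j,M)\quad(0\leq j\leq M).
\]
Thus $Q_M=Mx$, $Y_0=My$ and $Y_M=M(x\vee y)$.

\emph{Changing the level.} At level $Q_\ell$, spares behave as follows.
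\begin{center}
\begin{tabular}{c|c|c|c}
$F$ & $F-Q_\ell$ & emission per unit & may be nudged by\\ \hline
$Lx$ & $(0,0,L-\ell,D)$ & $\bar x$ & $1,\dots,D$\\
$Ly$ & $(0,L,-\ell,D)$ & $x\bar y$ & $1$\\
$L\bar y$ & $(L,0,L-\ell,-M)$ & $xy$ & $1,\dots,D$
\end{tabular}
\end{center}
So spares can emit both $x\bar y$ and $1-x\bar y=\bar x+xy$. With these two choices of $e$, Lemma~\ref{lem:level} moves between any two levels $Q_\ell$. At each of the levels $0$ and $Q_M$, spares holding $Lx$ and $L\bar x$ emit $\bar x$ and $x$. So the lemma also moves from $0$ to $Q_M$, with $e=x$, and back, with $e=\bar x$. Each move uses at most two spares of each kind.

\emph{The exchange.} Let $j<\ell<M$, and let the level be $Q_\ell$. A register holding $Q_{\ell+1}$ has $F-Q_\ell=(0,0,1,0)$. When nudged it emits $1-x\bar y$ and then holds $Q_\ell$. A register holding $Y_j$ has $F-Q_\ell=(0,M,j-\ell,0)$. When nudged it emits $x\bar y$ and then holds $Y_{j+1}$. Nudging one batch of each sort is therefore a plain block.

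Put $B=N'+M-2$. Take batches $\mathcal X_1,\dots,\mathcal X_B$ holding $Mx$ and batches $\mathcal Y_{2-M},\dots,\mathcal Y_{B-1}$ holding $My$. There are enough, since $B+M-2\leq N-6K$. Move to level $Q_M$ and do the following.
\begin{quote}
For $i=1,\dots,B$, and for each $i$ for $\ell=M-1,\dots,1$: move to level $Q_\ell$, then nudge $\mathcal X_i$ and $\mathcal Y_{i-\ell}$.
\end{quote}
Before step $(i,\ell)$, the batch $\mathcal X_i$ holds $Q_{\ell+1}$. The batch $\mathcal Y_{i-\ell}$ has been nudged only at distinct levels $Q_{\ell'}$ with $\ell'<\ell$, so it holds some $Y_j$ with $j<\ell$. Each step is thus a plain block. At the end every $\mathcal X_i$ holds $Q_1$, and the $N'$ batches $\mathcal Y_0,\dots,\mathcal Y_{B-M+1}$ hold $Y_{M-1}$.

\emph{The last unit.} Move to level $Q_M$ and nudge these $N'$ batches. Each register emits $x\bar y$ and then holds $M(x\vee y)$. For every $D$ of these registers, nudge by $D$ one spare holding $Lx$ and one holding $L\bar y$. This makes the block plain.

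Now move to level $0$ and nudge $N'$ of the batches $\mathcal X_i$. Each register emits $\bar x$ and passes from $(0,0,1,M)$ to $(1,1,1,M)$, so it holds $(M-1)(x\wedge y)$. For every $D$ of these registers, nudge by $D$ one spare holding $L\bar x$. This block is plain as well.

There were $B(M-1)+3\leq BK\leq DK^2$ changes of level. The two blocks for the last unit used at most $N'K\leq DK^2$ spares of each kind. In all we used at most $3DK^2$ spares of each kind, which is $3K$ batches.

\emph{The complements.} Repeat the construction with $(\bar x,\bar y)$ in place of $(x,y)$, using the other half of the spares. We now have $N'$ batches holding each of
\[
(M-1)(x\wedge y),\qquad M(\overline{x\wedge y}),\qquad M(x\vee y),\qquad (M-1)(\overline{x\vee y}).
\]
For $z=x\vee y$ and for $z=\overline{x\wedge y}$, nudge $N-9K$ of the batches holding $Mz$. Each register emits $\bar z$ and then holds $(M-1)z$. For every $D$ of them, nudge by $D$ one register holding $(M-1)\bar z$, which makes the block plain. At most $K$ batches holding $(M-1)\bar z$ are spent in this way, and $N'-K=N-9K$ remain.
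\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

The first block stores each input bit $z$ with size $(DK,K)$, by the instructions $(c,Kz)$ and $(c,K\bar z)$ at the base price. Afterwards the machine is balanced at level $0$. The number $T$ does not depend on the input either.

Apply Proposition~\ref{prop:gate} to the gates in order. Before the gate numbered $s=0,\dots,g-1$, decrease the sizes of its two wires to
\[
(N,L)=\big(DK-9Ks,\ K-(D+1)s\big).
\]
Our choice of $D$ and $K$ ensures the hypotheses of the proposition.

Let $z$ be the final bit on the chosen wire. The last block nudges one register holding a positive multiple of $z$. It emits $\bar z$ at price $1$. So the score is $W_0+\bar z$ for a constant $W_0$, and it is at most $W_0$ exactly when $z=1$. By Proposition~\ref{prop:LR}, it remains to compute the program and $W_0$ in logarithmic space.

The program consists of a bounded number of nested loops with polynomial ranges. The loop counters determine the data $F,Q,e,k$ of each instruction. Each of the four families of registers leaving a gate is part of one family entering it, and we number the batches so that it is an initial segment. The register in an instruction is then found by following a single path backwards through the circuit.

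Consider the run on the all-zero input. Every gate has $x=y=0$, so the increase made by each instruction is known from the loop counters. All heights in this run are therefore sums of polynomially many known, polynomially bounded numbers. They determine the constants $\alpha,\gamma$ in \eqref{eq:nudge} and $P$ in Lemma~\ref{lem:level}, since these do not depend on the input. Finally, $W_0$ is the score of this run before the last block, which is an iterated sum of explicit binary integers. All of this takes logarithmic space. \qed

\begin{remark}\label{rem:energy}
Run the same instructions from two states, and let $\Delta$ denote differences between the runs. The quantity
\[
\tfrac12\sum_c(\Delta h_c)^2+\Delta p\,\Delta q
\]
never increases. Indeed, an instruction for a positive register moves $\Delta h_c$ towards $-\Delta q$ without passing it, and similarly for a negative register. Between balanced states at level $0$, this quantity is $\frac12\sum(\Delta h_c)^2$. So a stored bit cannot be duplicated at full size. This is why we simulate comparator gates rather than gates with fan-out, and why Proposition~\ref{prop:gate} must lose so little.
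\end{remark}

\section{Separated spectra}

The weights of the previous section lie on many different scales. We now show that when all gaps are comparable, few inequalities can be nearly tight, and they can be found from a rounded input.

Let $\cH_n$ be the cone of triples $x=(x^1,x^2,x^3)$ of decreasingly ordered spectra of $n\times n$ Hermitian matrices with sum zero. Then $c^\nu_{\lambda\mu}>0$ if and only if $(\lambda,\mu,(-\nu_n,\dots,-\nu_1))\in\cH_n$. Fix three general complete flags $F^1,F^2,F^3$ in $\C^n$. A subspace $U$ has a \emph{position} $S\subseteq\{1,2,3\}\times\{1,\dots,n\}$, defined by the jumps of $\dim(U\cap F^a_j)$ as before. Write $x(S)=\sum_{(a,j)\in S}x^a_j$.

We use two standard facts \cite{Kl,F}. First, a weakly decreasing triple of total sum zero lies in $\cH_n$ if and only if $x(S)\leq0$ for every position $S$. Second, by Kleiman transversality, a set $S$ with $r$ elements in each of its three rows is a position if and only if the corresponding Schubert classes have nonzero product. The Schubert varieties then meet in dimension
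\begin{equation}\label{eq:dim}
\epsilon(S)=\sum_{(a,j)\in S}j-\tfrac32r(r+1)-2r(n-r)\geq0 .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $H>0$, and suppose consecutive entries of $y\in\cH_n$ differ by at least $2H$. Then the positions $S$ with $y(S)>-H$ form a chain under inclusion.
\end{lemma}

\begin{proof}
First, a position $S$ with $y(S)>-2H$ has $\epsilon(S)=0$. Otherwise the Schubert product remains nonzero after multiplication by the hyperplane class. By Pieri's rule, replacing some $(1,j)\in S$ by $(1,j-1)$ gives a position. On it $y$ is positive, which is impossible.

Let $U,U'$ have positions $S,S'$ with $y(S),y(S')>-H$. Summation by parts gives
\[
y(S)=\sum_{a,j}(y^a_j-y^a_{j+1})\dim(U\cap F^a_j),\qquad y^a_{n+1}=0.
\]
For each $F=F^a_j$ we have
\[
\dim((U+U')\cap F)+\dim(U\cap U'\cap F)\geq\dim(U\cap F)+\dim(U'\cap F),
\]
with equality when $j=n$. A single strict inequality would make the values of $y$ on the positions of $U+U'$ and $U\cap U'$ sum to at least $y(S)+y(S')+2H>0$. So all are equalities. The position of $U+U'$ contains $S$ and $S'$, and it follows that these two positions are $S\cup S'$ and $S\cap S'$.

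The values of $y$ on them are nonpositive and sum to more than $-2H$. Hence $\epsilon$ vanishes on both. By \eqref{eq:dim}, $\epsilon$ is an additive function of the set plus $r^2/2$. Therefore
\[
0=\epsilon(S\cup S')+\epsilon(S\cap S')=\epsilon(S)+\epsilon(S')+\dim\frac{U}{U\cap U'}\cdot\dim\frac{U'}{U\cap U'} .
\]
So one of $U,U'$ contains the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
We first recall how to test an integer triple of total sum zero with polynomially bounded entries. Add a constant to each spectrum to obtain partitions $\pi^1,\pi^2,\pi^3$ in an $n\times m$ rectangle, with total size $nm$. The triple lies in $\cH_n$ exactly when their Schubert classes have nonzero product. By \cite{B,P}, this holds if and only if the $nm$ vectors $v^a_i\otimes v'^a_j$, for $(i,j)\in\pi^a$, are independent for general $v^a_i\in\C^n$ and $v'^a_j\in\C^m$. Substitute random integers and compute the determinant in parallel \cite{Cs}. By the Schwartz--Zippel lemma, this is a randomized $\NC$ test with exponentially small error.

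Now let $x$ be the triple given by $\lambda,\mu,\nu$, and reject if its total sum is nonzero. Put $H=9n^2$, and choose $t>0$ so that the smallest gap of $tx$ is $2H$. Let $\rho^a_j=n+1-2j$. Round $tx+3\rho$ to an integer triple $y$ of total sum zero, changing each entry by less than $1$. This can be done by rounding partial sums down. The gaps of $y$ are at least $2H$, and its entries are $O(\kappa n^2)$.

For the position $S$ of a subspace of dimension $0<r<n$, equation \eqref{eq:dim} gives
\[
\rho(S)=-r(n-r)-2\epsilon(S)\leq-r .
\]
Also $|S|=3r$, and the entries of $y-tx$ have absolute value at most $3n$. Hence every position satisfies
\[
t\,x(S)-H\leq y(S)\leq t\,x(S).
\]
Test whether $y\in\cH_n$. If not, then $x\notin\cH_n$. If so, every position with $x(S)>0$ belongs to the chain of Lemma~\ref{lem:chain}.

To find the chain, let $\mathbf e_s$ be the coordinate vector of an index $s=(a,j)$, and test the triples $y+H(\mathbf e_s-\mathbf e_{s'})$ for all pairs $s,s'$ in parallel. They are weakly decreasing and have total sum zero. Such a triple lies outside $\cH_n$ exactly when some member of the chain contains $s$ but not $s'$. Thus
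\[
S_s=\{s' : y+H(\mathbf e_s-\mathbf e_{s'})\in\cH_n\}
\]
is the smallest member of the chain containing $s$. Every nonempty member arises in this way. So $x\in\cH_n$ if and only if $x(S_s)\leq0$ for all $3n$ indices $s$, which we check exactly. The algorithm makes $O(n^2)$ simultaneous determinant tests, and its remaining arithmetic is in $\NC$.
\end{proof}

\begin{example}
Let $n=2$ and $y=((a,-a),(b,-b),(c,-c))$. The cone is cut out by the three triangle inequalities for $a,b,c$. If $a-b-c>-H$ and $b-a-c>-H$, then the third gap $2c$ is less than $2H$. So away from the walls at most one of the three inequalities is nearly tight, as Lemma~\ref{lem:chain} predicts.
\end{example}

\end{document}
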